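\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\eqdef{\mathrel{\buildrel \text{def}\over=}}
\newcommand\creal{\overline{\mathbb R}_+}
\newcommand\Lf{\mathcal L}
\newcommand\one{\mathbf 1}
\newcommand\id{\mathrm{id}}
\newcommand\upc{\mathord{\uparrow}}
\newcommand\dc{\mathord{\downarrow}}
\newcommand\conv{\operatorname{conv}}
\newcommand\Top{\mathbf{Top}}
\newcommand\Val{\mathbf V}
\newcommand\Vb{\mathbf V_\bullet}
\newcommand\SV{\mathcal Q_{\mathsf V}}
\newcommand\HV{\mathcal H_{\mathsf V}}
\newcommand\QL{\mathcal P\ell^{\mathrm q}_{\mathsf V}}
\newcommand\PD{\mathbb P_{\mathtt{DP}}^\bullet}
\newcommand\PA{\mathbb P_{\mathtt{AP}}^\bullet}
\newcommand\PF{\mathbb P_{\mathtt{ADP}}^\bullet}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

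\title{Weak Distributive Laws between Valuations and Hyperspaces,
  by Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of Goubault-Larrecq's theorem that there are
  weak distributive laws of the Smyth, Hoare and (quasi-)lens monads
  over the monads of continuous, subprobability and probability
  valuations, and that the weak composite monads are those of
  superlinear previsions, sublinear previsions and forks.  The theorem
  reduces to a chain rule for the set of valuations that lie above, or
  below, a prevision, and that rule follows directly from Hahn--Banach
  separation.  No representation theorem for previsions is assumed.
  In the case of forks, the hypothesis that addition be almost open
  turns out to be unnecessary, and we also obtain a law on Polish
  spaces.
\end{abstract}

\begin{flushright}
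  \scriptsize
  Les longs ouvrages me font peur.\\
  Loin d'\'epuiser une mati\`ere,\\
  On n'en doit prendre que la fleur.\\[0.5em]
  Jean de la Fontaine, Fables, livre~VI, \'epilogue.
\end{flushright}

\section{Introduction}

The classical way of combining two monads $S$ and $T$ is through one
of Beck's distributive laws $TS \to ST$ \cite{Beck}.  This is not
available when $S$ models non-deterministic choice and $T$ models
probabilistic choice \cite{VW}.  Following B\"ohm \cite{Bohm}, Garner
\cite{Garner} showed that one can give up the axiom on the unit of $T$
and still obtain a monad, on a retract of $ST$.  Goy and Petri\c san
\cite{GP} found such a \emph{weak} distributive law for the powerset
and finite distribution monads, and Goy \cite{Goy} suggested that there
should be one for the Vietoris and Radon monads.

Goubault-Larrecq \cite{GL24} proved this, and much more.  Let $\Vb$ be
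the monad of continuous, subprobability or probability valuations,
according to whether $\bullet$ is nothing, ``$\leq 1$'' or ``$1$''.
His theorem states that there is a weak distributive law over $\Vb$
\begin{itemize}
\item of the Smyth monad $\SV$, on all topological spaces, whose weak
  composite is the monad of superlinear previsions
  (Theorem~\ref{thm:D} below);
\item of the Hoare monad $\HV$, on suitable categories of so-called
  friendly spaces, whose weak composite is the monad of sublinear
  previsions (Theorem~\ref{thm:A});
\item of the monad $\QL$ of quasi-lenses, on more restricted
  categories such as that of stably compact spaces, whose weak
  composite is the monad of forks (Theorem~\ref{thm:E}).
\end{itemize}
Aristote \cite{Aristote} obtained the law on compact Hausdorff spaces
independently.

The proof in \cite{GL24} checks each axiom in turn, then computes the
composite monads through weak liftings.  The simplest proof that we
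know of is Goubault-Larrecq's second one \cite{GL25}.  It recognizes a
given monad $M$ as the weak composite from a natural retraction of $ST$
onto $M$ that satisfies six equations, three of which are about convex
hulls.  Both proofs start from the retraction and isomorphism theorems
of \cite{GL17,GLerr}, which represent previsions by convex sets of
valuations.

We will not need those theorems.  For a superlinear prevision $F$, let
$s(F)$ be the set of valuations above $F$.  The one substantial
identity in our proof is
\[
  s(F \circ \hat g) = \bigcup_{\nu \in s(F)} s(\nu \circ \hat g),
\]
where $F \mapsto F \circ \hat g$ is the extension of a Kleisli map $g$.
We call it the \emph{chain rule}, after the similar rule for
subdifferentials in convex analysis.  A short calculation
(Proposition~\ref{prop:crit}) derives naturality, the two
multiplication axioms and the multiplication of the composite monad
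from it.  The chain rule itself takes one application of a separation
lemma, and the same lemma shows that $s(F)$ is non-empty and compact,
and that $s$ is a continuous section.  The sublinear case runs in
parallel, and the case of forks takes one more application of each of
the two separation lemmas.  We never have to show that a set of
valuations is convex, and we make no separate appeal to a minimax
theorem.  Beyond standard background, Theorems~\ref{thm:D},
\ref{thm:A} and~\ref{thm:E} rest on two Hahn--Banach theorems of
Keimel's \cite{Keimel} and, for one class of spaces, on the extension
of valuations to measures.  As a by-product, forks need no more
assumptions on the space than sublinear previsions do.

Several ingredients are not ours.  The maps $r$ and $s$ used below, and
the idea of studying them with Keimel's theorems, come from
\cite{GL17}.  The idea of recognizing the composite monad from a
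retraction, and the formula for $\lambda$ in
Proposition~\ref{prop:crit}, come from \cite{GL25}.  Our contribution
is the reduction to the chain rule, and the direct proofs by
separation.

\emph{Outline.}  Section~\ref{sec:prelim} fixes notation, and
Section~\ref{sec:crit} contains all the category theory.  Three parts
follow, on demonic, angelic and erratic choice.  Each has one section
on the monad that will be the weak composite, and one on the weak
distributive law.  Section~\ref{sec:radon} specializes to lenses and
Radon measures.  Appendix~\ref{sec:app} deals with two cases of one
lemma, which only concern probability valuations on non-compact spaces.

\section{Preliminaries}
\label{sec:prelim}

Our topological terminology is that of \cite{GL13}.  Compactness does
not include any separation axiom, and $\upc$, $\dc$ refer to the
specialization preordering.

Let $\Lf X$ be the cone of lower semicontinuous maps from a space $X$
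to $\creal = [0,\infty]$, with the Scott topology of the pointwise
ordering.  We agree that $0 \cdot \infty = 0$.  We write $\one$ for the
constant function $1$, $\chi_U$ for the characteristic map of $U$,
$\conv H$ for the convex hull of $H \subseteq \Lf X$, and $\Delta_n$
for the simplex of probability vectors in $\mathbb R^n$.  The cone
$\Lf X$ is \emph{locally convex} if every point has a base of convex
open neighborhoods.

A \emph{prevision} on $X$ is a Scott-continuous map
$F \colon \Lf X \to \creal$ such that $F(ah) = aF(h)$ for
$0 \leq a < \infty$.  It is \emph{superlinear}, \emph{sublinear} or
\emph{linear} if $F(h+h')$ is always $\geq$, $\leq$ or $=$
$F(h)+F(h')$.  It is \emph{subnormalized} if
$F(\one+h) \leq 1+F(h)$ for all $h$, and \emph{normalized} if equality
holds.  By homogeneity, $\one$ and $1$ can then be replaced by $c\one$
and $c$, for $0 \leq c < \infty$.  Throughout, $\bullet$ is nothing,
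``$\leq 1$'' or ``$1$'', and \emph{of type $\bullet$} means arbitrary,
subnormalized or normalized accordingly.

We abbreviate $\{h \in \Lf X \mid F(h) \leq 1\}$ as $\{F \leq 1\}$, and
similarly for other inequalities.  The set $\{F > 1\}$ is open, and is
convex if $F$ is superlinear; $\{F \leq 1\}$ is convex if $F$ is
sublinear.  For all previsions $F$ and $F'$,
\begin{equation}
  \label{eq:hom}
  F \leq F' \quad\text{if and only if}\quad
  F \leq 1 \text{ on } \{F' \leq 1\}.
\end{equation}
Indeed, if $F'(h) < t < F(h)$, then $F'(h/t) \leq 1 < F(h/t)$.  Every
space of previsions carries the topology with subbasic open sets
$[h > 1] \eqdef \{F \mid F(h) > 1\}$.  The sets
$[H > 1] \eqdef \bigcap_{h \in H} [h > 1]$ with $H$ finite form a base,
and the specialization ordering is the pointwise ordering.

The Choquet integral
$\nu(h) \eqdef \int_0^\infty \nu(\{h > t\})\,dt$ identifies the space
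$\Vb X$ of continuous (resp.\ subprobability, probability) valuations,
in its weak topology, with the space of linear previsions of type
$\bullet$ \cite[Satz~4.16]{Tix}.  We make this identification.  For
linear $\nu$, being subnormalized (resp.\ normalized) simply means
$\nu(\one) \leq 1$ (resp.\ $=1$).  The unit of the monad $\Vb$ sends
$x$ to $h \mapsto h(x)$, and the extension of $f \colon X \to \Vb Y$
sends $\nu$ to $h \mapsto \nu(x \mapsto f(x)(h))$ \cite{Kirch}.

Keimel's separation and strict separation theorems hold in every
semitopological cone, and $\Lf X$ is one.  They read as follows there.
\begin{theorem}[{\cite[Theorems~9.1 and~10.5]{Keimel}}]
  \label{thm:sep}
  Let $A$ and $B$ be disjoint convex subsets of $\Lf X$, with
  $A \neq \emptyset$.  Assume that
  \begin{enumerate}
  \item[(a)] $B$ is open, or that
  \item[(b)] $B$ is compact, $A$ is closed and $\Lf X$ is locally
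    convex.
  \end{enumerate}
  Then there is a $\nu \in \Val X$ such that $\nu \leq 1$ on $A$ and
  $\nu > 1$ on $B$.
\end{theorem}

We present a monad $S$ by its unit $\eta^S$ and by the extensions
$f^S \colon SX \to SY$ of morphisms $f \colon X \to SY$.  The laws are
$(\eta^S)^S = \id$, $f^S \circ \eta^S = f$ and
$g^S \circ f^S = (g^S \circ f)^S$.  Then $Sk = (\eta^S \circ k)^S$,
$\mu^S = \id^S$ and $f^S \circ Sk = (f \circ k)^S$.  A \emph{monad
  morphism} $i \colon S \to M$ is a family of morphisms
$i_X \colon SX \to MX$ such that $i \circ \eta^S = \eta^M$ and
$i \circ f^S = (i \circ f)^M \circ i$.  It is then natural, and
$i \circ \mu^S = i^M \circ i$.

A \emph{weak distributive law} of $S$ over $T$ is a natural
transformation $\lambda \colon TS \to ST$ such that
\begin{align}
  \label{eq:w1} \lambda \circ T\eta^S &= \eta^S T, \\
  \label{eq:w2} \lambda \circ T\mu^S
    &= \mu^S T \circ S\lambda \circ \lambda S, \\
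  \label{eq:w3} \lambda \circ \mu^T S
    &= S\mu^T \circ \lambda T \circ T\lambda.
\end{align}
Its \emph{weak composite monad} is obtained by splitting the idempotent
$e \eqdef S\mu^T \circ \lambda T \circ \eta^T ST$ as $s \circ r$, with
$r \colon ST \to M$, $s \colon M \to ST$ natural and $r \circ s = \id$.
The unit is $r \circ \eta^S\eta^T$ and the multiplication is
$r \circ \mu^S\mu^T \circ S\lambda T \circ ss$.  This is the usual
explicit form of the monad of \cite[Section~3.2]{Garner}; see
\cite[Section~2.1]{Aristote} or \cite[Section~2.2]{GL25}.

\section{The chain rule}
\label{sec:crit}

\begin{proposition}
  \label{prop:crit}
  Let $S$, $T$, $M$ be monads on a category, $i \colon S \to M$ and
  $j \colon T \to M$ be monad morphisms, and
  $r_X \eqdef j_X^M \circ i_{TX} \colon STX \to MX$.  Assume given
  morphisms $s_X \colon MX \to STX$ such that:
  \begin{enumerate}
  \item[(C1)] $r \circ s = \id$;
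  \item[(C2)] $s \circ j = \eta^S T$;
  \item[(C3)] $s_Y \circ g^M = (s_Y \circ g^M \circ j_X)^S \circ s_X$
    for every $g \colon X \to MY$.
  \end{enumerate}
  Then $\lambda_X \eqdef s_X \circ i_X^M \circ j_{SX}$ defines a weak
  distributive law of $S$ over $T$, and $M$ is its weak composite
  monad.
\end{proposition}
\begin{proof}
  For $f \colon X \to TY$, (C2) gives
  $s \circ (j \circ f)^M \circ j = s \circ j \circ f^T = \eta^S \circ
  f^T$, so $s \circ (j \circ f)^M = S(f^T) \circ s$ by (C3).  Taking
  $f \eqdef \eta^T \circ k$ shows that $s$ is natural.  Hence so is
  $\lambda$, and so is $r$, as composites of natural transformations.
  Taking $f \eqdef \id$, and then $g \eqdef i$ in (C3), we obtain
  \begin{equation}
    \label{eq:two}
    s \circ j^M = S\mu^T \circ s, \qquad
    s \circ i^M = \lambda^S \circ s.
  \end{equation}

  \emph{The unit and multiplication of $S$.}  By naturality of $j$,
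  $\lambda \circ Tk = s \circ (i \circ k)^M \circ j$ for every
  $k \colon Z \to SX$.  For $k \eqdef \eta^S$ this is $s \circ j$,
  whence (\ref{eq:w1}).  For $k \eqdef \mu^S$ it is
  \[
    s \circ (i^M \circ i)^M \circ j
    = s \circ i^M \circ i^M \circ j
    = \lambda^S \circ s \circ i^M \circ j
    = \lambda^S \circ \lambda,
  \]
  whence (\ref{eq:w2}).

  \emph{The multiplication of $T$.}  For every $k \colon Z \to STX$,
  (\ref{eq:two}) gives
  \begin{equation}
    \label{eq:k}
    S\mu^T \circ \lambda \circ Tk
    = s \circ j^M \circ (i \circ k)^M \circ j
    = s \circ (r \circ k)^M \circ j.
  \end{equation}
  For $k \eqdef \lambda$, we have $r \circ k = i^M \circ j$ by (C1).
  The right-hand side is then
  $s \circ i^M \circ j^M \circ j = s \circ i^M \circ j \circ \mu^T =
  \lambda \circ \mu^T$, whence (\ref{eq:w3}).

  \emph{The composite monad.}  For $k \eqdef \id$, (\ref{eq:k}) gives
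  $e = s \circ r^M \circ j \circ \eta^T = s \circ r$, so $r$ and $s$
  split $e$.  The unit is
  $r \circ \eta^S \circ \eta^T = r \circ s \circ j \circ \eta^T =
  \eta^M$.  By (\ref{eq:k}) with $k \eqdef s$ and (C3) with
  $g \eqdef \id$, the multiplication is
  \[
    r \circ (S\mu^T \circ \lambda \circ Ts)^S \circ s
    = r \circ (s \circ \mu^M \circ j)^S \circ s
    = r \circ s \circ \mu^M = \mu^M. \qedhere
  \]
\end{proof}

From now on, $T \eqdef \Vb$.

\part{A weak distributive law between $\Vb$ and $\SV$}

The space $\SV X$ consists of the non-empty compact saturated subsets
of $X$, with basic open sets $\Box U \eqdef \{Q \mid Q \subseteq U\}$
for $U$ open.  The unit of the monad $\SV$ is $x \mapsto \upc x$, and
the extension of $f$ is $Q \mapsto \bigcup_{x \in Q} f(x)$
\cite{Schalk}.

\section{The monad of superlinear previsions}
\label{sec:PD}

Let $\PD X$ be the space of superlinear previsions of type $\bullet$.
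We recall its monad structure \cite{GL07,GL24}.  A continuous map
$g \colon X \to \PD Y$ has a transpose
\[
  \hat g \colon \Lf Y \to \Lf X, \qquad \hat g(h)(x) \eqdef g(x)(h),
\]
which inherits Scott-continuity, homogeneity, superadditivity and the
condition on $\one + h$ pointwise.  Hence $F \mapsto F \circ \hat g$
maps $\PD X$ to $\PD Y$.  It is continuous, as the inverse image of
$[h > 1]$ is $[\hat g(h) > 1]$.  This is the extension of $g$, the unit
sends $x$ to $h \mapsto h(x)$, and the monad laws hold as they do for
the continuation monad.

The inclusion $j \colon \Vb \to \PD$ is a monad morphism, since both
monads are given by the same formulae.  For $Q \in \SV X$, let
$i^\sharp(Q)(h) \eqdef \min_{x \in Q} h(x)$.  This is a normalized
superlinear prevision, Scott-continuity being due to the compactness of
$Q$.  The map $i^\sharp$ is continuous, as the inverse image of
$[h > 1]$ is $\Box\{h > 1\}$.  It is a monad morphism, because the
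minimum of $h$ on $\upc x$ is $h(x)$ and a minimum over a union is a
minimum of minima.  The resulting map $r$ is given by
$r(Q)(h) = \min_{\nu \in Q} \nu(h)$.  For $F \in \PD X$, let
\[
  s^\sharp(F) \eqdef \{\nu \in \Vb X \mid \nu \geq F\}.
\]

\begin{lemma}
  \label{lem:D}
  Let $F \in \PD X$ and $H \subseteq \Lf X$.  If $F \leq 1$ on
  $\conv H$, then there is a $\nu \in s^\sharp(F)$ such that
  $\nu \leq 1$ on $H$.
\end{lemma}
\begin{proof}
  Let $u \eqdef 0$ if $\bullet$ is nothing, and $u \eqdef \one$
  otherwise.  In each case $F(ah + (1-a)u) \leq aF(h) + 1-a$ for
  $a \in [0,1]$, so $F \leq 1$ on $A \eqdef \conv(H \cup \{u\})$.
  Theorem~\ref{thm:sep}(a) with $B \eqdef \{F > 1\}$ gives a
  $\nu \in \Val X$ with $\nu \leq 1$ on $A$, and with $\nu \geq F$ by
  (\ref{eq:hom}).  If $u = \one$, then
  $F(\one) \leq \nu(\one) \leq 1$.  Hence $\nu$ is of type $\bullet$.
\end{proof}

\section{The weak distributive law and its composite monad}

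\begin{lemma}
  \label{lem:Dcont}
  For every $F \in \PD X$, $s^\sharp(F)$ is in $\SV \Vb X$.  For every
  open neighborhood $\mathcal U$ of $s^\sharp(F)$ in $\Vb X$, there is
  a finite set $G \subseteq \Lf X$ such that $F > 1$ on $G$ and
  $[G > 1] \subseteq \mathcal U$.  The map $s^\sharp$ is continuous.
\end{lemma}
\begin{proof}
  The set $s^\sharp(F)$ is saturated, and it is non-empty by
  Lemma~\ref{lem:D} with $H \eqdef \emptyset$.  Suppose that
  $s^\sharp(F) \subseteq \bigcup_{h \in H} [h > 1]$.  By
  Lemma~\ref{lem:D}, $F(g) > 1$ for some convex combination $g$ of
  elements $h_1, \ldots, h_n$ of $H$.  Since valuations are linear,
  \[
    s^\sharp(F) \subseteq [g > 1]
    \subseteq [h_1 > 1] \cup \cdots \cup [h_n > 1].
  \]
  Hence $s^\sharp(F)$ is compact, by Alexander's subbase lemma.

  By compactness, some finite union of basic open sets lies between
  $s^\sharp(F)$ and $\mathcal U$.  We rewrite it as a finite
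  intersection of finite unions of subbasic open sets.  The previous
  paragraph yields a function $g$ for each of these unions, and we let
  $G$ consist of those functions.  Finally, every $F' \in \PD X$ such
  that $F' > 1$ on $G$ satisfies
  $s^\sharp(F') \subseteq [G > 1] \subseteq \mathcal U$, so $s^\sharp$
  is continuous at $F$.
\end{proof}

\begin{lemma}
  \label{lem:DC}
  The maps $i^\sharp$, $j$, $s^\sharp$ satisfy (C1), (C2) and (C3).
\end{lemma}
\begin{proof}
  (C1)  Clearly $r(s^\sharp(F)) \geq F$.  Lemma~\ref{lem:D} with
  $H \eqdef \{h\}$ shows that $r(s^\sharp(F))(h) \leq 1$ whenever
  $F(h) \leq 1$, and we conclude by (\ref{eq:hom}).

  (C2)  By definition, $s^\sharp(\nu) = \upc\nu$.

  (C3)  For $g \colon X \to \PD Y$ and $F \in \PD X$, the claim is that
  \[
    s^\sharp(F \circ \hat g)
    = \bigcup_{\nu \in s^\sharp(F)} s^\sharp(\nu \circ \hat g).
  \]
  The inclusion $\supseteq$ is clear.  Let
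  $\rho \in s^\sharp(F \circ \hat g)$, and let $H$ be the image of
  $\{\rho \leq 1\}$ under $\hat g$.  For every convex combination of
  elements $h_k$ of $\{\rho \leq 1\}$, the superlinearity of $\hat g$
  gives
  \[
    \textstyle
    F(\sum_k a_k \hat g(h_k)) \leq F(\hat g(\sum_k a_k h_k))
    \leq \rho(\sum_k a_k h_k) \leq 1.
  \]
  By Lemma~\ref{lem:D}, some $\nu \in s^\sharp(F)$ is $\leq 1$ on $H$.
  By (\ref{eq:hom}), this means that $\nu \circ \hat g \leq \rho$,
  that is, $\rho \in s^\sharp(\nu \circ \hat g)$.
\end{proof}

\begin{theorem}
  \label{thm:D}
  The maps
  \[
    \lambda^\sharp_X(\xi) \eqdef
    \{\nu \in \Vb X \mid \nu(U) \geq \xi(\Box U)
    \text{ for every open } U \subseteq X\}
  \]
  form a weak distributive law of $\SV$ over $\Vb$ on $\Top$.  Its weak
  composite monad is $\PD$.
\end{theorem}
\begin{proof}
  Proposition~\ref{prop:crit} applies.  The law it produces sends $\xi$
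  to the set of those $\nu$ such that
  $\nu(h) \geq \xi(Q \mapsto \min_Q h)$ for all $h$.  For
  $h \eqdef \chi_U$, this reads $\nu(U) \geq \xi(\Box U)$.  These
  special cases imply the general one by the Choquet formula, since
  $\{Q \mid \min_Q h > t\} = \Box\{h > t\}$.
\end{proof}

\part{A weak distributive law between $\Vb$ and $\HV$}

The space $\HV X$ consists of the non-empty closed subsets of $X$, with
subbasic open sets
$\Diamond U \eqdef \{C \mid C \cap U \neq \emptyset\}$ for $U$ open.
The unit of the monad $\HV$ is $x \mapsto \dc x$, and the extension of
$f$ is $C \mapsto cl(\bigcup_{x \in C} f(x))$ \cite{Schalk}.

The hypothesis on spaces is the one used in \cite{GL24}, where it is
called $\mathtt{AP}_\bullet$-friendliness after
\cite[Definition~1]{GLerr}.  If $\bullet$ is nothing or ``$\leq 1$'', a
space $X$ is \emph{friendly} if $\Lf X$ is locally convex.  If
$\bullet$ is ``$1$'', it is \emph{friendly} if one of the following
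holds:
\begin{enumerate}
\item[(i)] $\Lf X$ is locally convex and $X$ is compact;
\item[(ii)] $\Lf X$ is a locally convex, locally convex-compact, sober
  topological cone;
\item[(iii)] $X$ is LCS-complete, that is, homeomorphic to a $G_\delta$
  subspace of a locally compact sober space.
\end{enumerate}
The terms in (ii) are recalled in Appendix~\ref{sec:app}.  Locally
compact spaces and LCS-complete spaces are friendly for every $\bullet$
\cite{GLerr}.  We will use friendliness only through
Lemma~\ref{lem:A}.

\section{The monad of sublinear previsions}
\label{sec:PA}

The spaces $\PA X$ of sublinear previsions of type $\bullet$ form a
monad on $\Top$, by the formulae and the argument of
Section~\ref{sec:PD}; the transposes $\hat g$ are now sublinear.  The
inclusion $j \colon \Vb \to \PA$ is a monad morphism.  For
$C \in \HV X$, $i^\flat(C)(h) \eqdef \sup_{x \in C} h(x)$ defines a
normalized sublinear prevision, and the inverse image of $[h > 1]$
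under $i^\flat$ is $\Diamond\{h > 1\}$.  This is a monad morphism too,
because a lower semicontinuous map has the same supremum on a set and
on its closure.  Now $r(C)(h) = \sup_{\nu \in C} \nu(h)$.  For
$F \in \PA X$, let
\[
  s^\flat(F) \eqdef \{\nu \in \Vb X \mid \nu \leq F\}.
\]
This set is closed, since its complement is
$\bigcup_h \{\nu \mid \nu(h) > F(h)\}$.

The next lemma plays the part of the grid approximation used in
\cite{GL24}.
\begin{lemma}
  \label{lem:hull}
  Let $H \subseteq \Lf X$ be finite.  Every open set
  $\mathcal W \supseteq \conv H$ contains a finite set $E$ such that
  $\conv H \subseteq \upc E$.  In particular, $\conv H$ is compact.
\end{lemma}
\begin{proof}
  Let $H = \{h_1, \ldots, h_n\}$, and $h_a \eqdef \sum_k a_k h_k$ for
  $a \in \Delta_n$.  Since $\mathcal W$ is Scott-open,
  $t_a h_a \in \mathcal W$ for some $t_a \in [0,1[$.  The set of those
  $b \in \Delta_n$ such that $b_k \geq t_a a_k$ for all $k$ is a
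  neighborhood of $a$, on which $h_b \geq t_a h_a$.  Finitely many such
  neighborhoods cover $\Delta_n$, and we let $E$ consist of the
  corresponding functions $t_a h_a$.  For compactness, take
  $\mathcal W$ to be the union of an open cover: finitely many members
  cover $E$, hence $\upc E$.
\end{proof}

\begin{lemma}
  \label{lem:A}
  Let $X$ be friendly, $F \in \PA X$, and $H \subseteq \Lf X$ be
  finite.  If $F > 1$ on $\conv H$, then there is a
  $\nu \in s^\flat(F)$ such that $\nu > 1$ on $H$.
\end{lemma}
\begin{proof}
  Cases (ii) and (iii) are in Appendix~\ref{sec:app}.  In all other
  cases, $\Lf X$ is locally convex.  Theorem~\ref{thm:sep}(b) with
  $A \eqdef \{F \leq 1\}$ and $B \eqdef \conv H$ gives a
  $\rho \in \Val X$ with $\rho > 1$ on $H$, and with $\rho \leq F$ by
  (\ref{eq:hom}).  If $F$ is subnormalized, then
  $\rho(\one) \leq F(\one) \leq 1$.  Hence $\nu \eqdef \rho$ fits,
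  unless $\bullet$ is ``$1$''.

  In case (i), $X$ is compact, and it is non-empty since
  $F(\one) \neq F(0)$.  Then
  \[
    F_0(h) \eqdef \rho(h) + (1 - \rho(\one)) \min_{x \in X} h(x)
  \]
  defines a normalized superlinear prevision.  We claim that
  $F_0 \leq F$.  Let $c \eqdef \min_X h$.  If $c = \infty$, then
  $F(h) = \infty$.  Otherwise $h = c\one + h'$ with $h' \in \Lf X$, and
  $F_0(h) = c + \rho(h') \leq c + F(h') = F(h)$.  Lemma~\ref{lem:D},
  applied to $F_0$ and to the convex set $\{F \leq 1\}$, now gives a
  $\nu \in \Val_1 X$ such that $\rho \leq F_0 \leq \nu \leq F$.
\end{proof}

\section{The weak distributive law and its composite monad}

\begin{lemma}
  \label{lem:Acont}
  Let $X$ be friendly.  For every open subset $\mathcal V$ of $\Vb X$
  and every $\rho \in \mathcal V$, there is a finite set
  $E \subseteq \Lf X$ such that $\rho > 1$ on $E$, and such that
  $s^\flat(F)$ meets $\mathcal V$ for every $F \in \PA X$ with $F > 1$
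  on $E$.  Moreover, $s^\flat$ is a continuous map from $\PA X$ to
  $\HV \Vb X$.
\end{lemma}
\begin{proof}
  Choose a finite set $H$ with $\rho \in [H > 1] \subseteq \mathcal V$,
  and let $E$ be given by Lemma~\ref{lem:hull} for
  $\mathcal W \eqdef \{\rho > 1\}$.  If $F > 1$ on $E$, then $F > 1$ on
  $\conv H$, so $s^\flat(F)$ meets $\mathcal V$ by Lemma~\ref{lem:A}.

  Each $s^\flat(F)$ is non-empty, by Lemma~\ref{lem:A} with
  $H \eqdef \emptyset$.  If $s^\flat(F)$ meets $\mathcal V$ at $\rho$,
  then $F \geq \rho$, so $[E > 1]$ is a neighborhood of $F$ in $\PA X$.
  The map $s^\flat$ sends it into $\Diamond\mathcal V$, and is
  therefore continuous.
\end{proof}

\begin{lemma}
  \label{lem:AC}
  The maps $i^\flat$, $j$, $s^\flat$ satisfy (C1) and (C2) at every
  friendly space, and (C3) whenever $X$ and $Y$ are friendly.
\end{lemma}
\begin{proof}
  (C1)  Clearly $r(s^\flat(F)) \leq F$.  Lemma~\ref{lem:A} with
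  $H \eqdef \{h\}$ shows that $r(s^\flat(F))(h) > 1$ whenever
  $F(h) > 1$, and we conclude by (\ref{eq:hom}).

  (C2)  By definition, $s^\flat(\nu) = \dc\nu$.

  (C3)  For $g \colon X \to \PA Y$ and $F \in \PA X$, the claim is that
  \[
    s^\flat(F \circ \hat g)
    = cl\Bigl(\bigcup_{\nu \in s^\flat(F)}
      s^\flat(\nu \circ \hat g)\Bigr).
  \]
  The inclusion $\supseteq$ holds because the left-hand side is closed.
  Let $\rho \in s^\flat(F \circ \hat g)$, let $\mathcal V$ be an open
  neighborhood of $\rho$, and let $E \subseteq \Lf Y$ be as in
  Lemma~\ref{lem:Acont}.  For every convex combination of elements
  $h_k$ of $E$, the sublinearity of $\hat g$ gives
  \[
    \textstyle
    F(\sum_k a_k \hat g(h_k)) \geq F(\hat g(\sum_k a_k h_k))
    \geq \rho(\sum_k a_k h_k) > 1.
  \]
  By Lemma~\ref{lem:A}, some $\nu \in s^\flat(F)$ is $> 1$ on the image
  of $E$ under $\hat g$.  Then $\nu \circ \hat g > 1$ on $E$, so
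  $s^\flat(\nu \circ \hat g)$ meets $\mathcal V$.
\end{proof}

\begin{theorem}
  \label{thm:A}
  Let $\Top^\flat$ be any full subcategory of $\Top$ that consists of
  friendly spaces and is closed under $\HV$, $\Vb$ and retracts.  The
  maps
  \[
    \lambda^\flat_X(\xi) \eqdef
    \{\nu \in \Vb X \mid \nu(U) \leq \xi(\Diamond U)
    \text{ for every open } U \subseteq X\}
  \]
  form a weak distributive law of $\HV$ over $\Vb$ on $\Top^\flat$.
  Its weak composite monad is $\PA$.
\end{theorem}
\begin{proof}
  By (C1), $\PA X$ is a retract of $\HV \Vb X$, so the monad $\PA$
  restricts to $\Top^\flat$.  Proposition~\ref{prop:crit} applies.  The
  formula for the law follows as in Theorem~\ref{thm:D}, from
  $\{C \mid \sup_C h > t\} = \Diamond\{h > t\}$.
\end{proof}

The examples of $\Top^\flat$ given in \cite{GL24} are the locally
compact spaces if $\bullet$ is nothing or ``$\leq 1$'', and the
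compact, locally compact spaces if $\bullet$ is ``$1$''.  Neither needs
the appendix.

\part{A weak distributive law between $\Vb$ and $\QL$}

A \emph{quasi-lens} on $X$ is a pair
$(Q, C) \in \SV X \times \HV X$ such that:
\begin{enumerate}
\item[(L1)] $Q \subseteq \upc(Q \cap C)$;
\item[(L2)] for all open sets $U$ and $V$, if $Q \subseteq U$ and $V$
  meets $C$, then $U \cap V$ meets $C$.
\end{enumerate}
This is the definition of \cite{GL10,GL24}: (L1) implies that $Q$ meets
$C$, and (L2) says that $C \subseteq cl(U \cap C)$.  The quasi-lenses
form a subspace $\QL X$ of $\SV X \times \HV X$.

\section{The monad of forks}

A \emph{fork} of type $\bullet$ is a pair
$(F^-, F^+) \in \PD X \times \PA X$ that satisfies Walley's condition
\begin{equation}
  \label{eq:walley}
  F^-(h+h') \leq F^-(h) + F^+(h') \leq F^+(h+h')
\end{equation}
for all $h, h' \in \Lf X$.  The forks form a subspace $\PF X$ of the
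product.  The monad structure is componentwise: the unit is the pair of
the units, and the extension of
$g = (g_-, g_+) \colon X \to \PF Y$ sends $(F^-, F^+)$ to
$(F^- \circ \hat g_-, F^+ \circ \hat g_+)$.  The latter is a fork,
because
\begin{align*}
  F^-(\hat g_-(h+h'))
  &\leq F^-(\hat g_-(h) + \hat g_+(h'))
   \leq F^-(\hat g_-(h)) + F^+(\hat g_+(h')) \\
  &\leq F^+(\hat g_-(h) + \hat g_+(h'))
   \leq F^+(\hat g_+(h+h')).
\end{align*}
The map $j(\nu) \eqdef (\nu, \nu)$ is a monad morphism from $\Vb$ to
$\PF$.

The following is close to the description of quasi-lenses as Heckmann's
$\mathbf A$-valuations \cite{Heckmann,GL10}.
\begin{lemma}
  \label{lem:ql}
  A pair $(Q, C) \in \SV X \times \HV X$ is a quasi-lens if and only if
  $i^\natural(Q, C) \eqdef (i^\sharp(Q), i^\flat(C))$ is a fork.
\end{lemma}
\begin{proof}
  Let $(Q, C)$ be a quasi-lens.  By (L1), the minimum of $h$ on $Q$ is
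  reached at a point of $Q \cap C$, and evaluating $h+h'$ there gives
  the first inequality of (\ref{eq:walley}).  For real numbers
  $t < \min_Q h$ and $t' < \sup_C h'$, (L2) gives a point of $C$ at
  which $h > t$ and $h' > t'$.  The second inequality follows.

  Conversely, assume (\ref{eq:walley}).  If $x \in Q$ were outside
  $\upc(Q \cap C)$, then $U \eqdef X \smallsetminus \dc x$ and
  $V \eqdef X \smallsetminus C$ would cover $Q$, so that
  $1 \leq \min_Q(\chi_U + \chi_V) \leq \min_Q \chi_U + \sup_C \chi_V =
  0$.  This proves (L1).  For $U$ and $V$ as in (L2), the second
  inequality gives $2 \leq \sup_C(\chi_U + \chi_V)$, so $U \cap V$
  meets $C$.
\end{proof}

The monad structure of $\QL$ is componentwise as well: the unit is
$x \mapsto (\upc x, \dc x)$, and the extension of $(f_-, f_+)$ sends
$(Q, C)$ to
$(\bigcup_{x \in Q} f_-(x), cl(\bigcup_{x \in C} f_+(x)))$.  These
pairs are quasi-lenses by Lemma~\ref{lem:ql}, since $i^\sharp$ and
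$i^\flat$ are monad morphisms and forks are closed under the
componentwise operations.  It also follows that
$i^\natural \colon \QL \to \PF$ is a monad morphism.

\section{The weak distributive law and its composite monad}

\begin{lemma}
  \label{lem:E}
  Let $X$ be friendly and $(F^-, F^+) \in \PF X$.  Then
  $s^\natural(F^-, F^+) \eqdef (s^\sharp(F^-), s^\flat(F^+))$ is a
  quasi-lens on $\Vb X$.
\end{lemma}
\begin{proof}
  Let $Q \eqdef s^\sharp(F^-)$ and $C \eqdef s^\flat(F^+)$.

  (L1)  Let $\rho \in Q$, and let $H$ be the union of the two convex
  sets $\{\rho \leq 1\}$ and $\{F^+ \leq 1\}$, both of which contain
  $0$.  Every element of $\conv H$ has the form $ah + (1-a)h'$ with
  $\rho(h) \leq 1$ and $F^+(h') \leq 1$.  Since $F^- \leq \rho$,
  (\ref{eq:walley}) gives
  \[
    F^-(ah + (1-a)h') \leq aF^-(h) + (1-a)F^+(h') \leq 1.
  \]
  By Lemma~\ref{lem:D} and (\ref{eq:hom}), there is a $\nu \in Q$ such
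  that $\nu \leq \rho$ and $\nu \leq F^+$.  Hence
  $\rho \in \upc(Q \cap C)$.

  (L2)  Let $\mathcal U$, $\mathcal V$ be open, with
  $Q \subseteq \mathcal U$ and $\rho \in \mathcal V \cap C$.  By
  Lemma~\ref{lem:Dcont}, there is a finite set $G$ with $F^- > 1$ on
  $G$ and $[G > 1] \subseteq \mathcal U$.  Choose a finite set $H$ with
  $\rho \in [H > 1] \subseteq \mathcal V$.  For every convex
  combination of elements $g_k \in G$ and $h_l \in H$,
  (\ref{eq:walley}) gives
  \begin{align*}
    \textstyle F^+(\sum_k a_k g_k + \sum_l b_l h_l)
    &\geq \textstyle F^-(\sum_k a_k g_k) + F^+(\sum_l b_l h_l) \\
    &\geq \textstyle \sum_k a_k F^-(g_k) + \sum_l b_l \rho(h_l) > 1.
  \end{align*}
  By Lemma~\ref{lem:A}, some $\nu \in C$ is $> 1$ on $G \cup H$, and is
  therefore in $\mathcal U \cap \mathcal V$.
\end{proof}

\begin{theorem}
  \label{thm:E}
  Let $\Top^\natural$ be any full subcategory of $\Top$ that consists
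  of friendly spaces and is closed under $\QL$, $\Vb$ and retracts.
  Writing $\pi_1[\xi]$ and $\pi_2[\xi]$ for the images of
  $\xi \in \Vb \QL X$ under the two projections, the maps
  \[
    \lambda^\natural_X(\xi) \eqdef
    (\lambda^\sharp_X(\pi_1[\xi]), \lambda^\flat_X(\pi_2[\xi]))
  \]
  form a weak distributive law of $\QL$ over $\Vb$ on $\Top^\natural$.
  Its weak composite monad is $\PF$.
\end{theorem}
\begin{proof}
  By Lemmas~\ref{lem:E}, \ref{lem:Dcont} and~\ref{lem:Acont},
  $s^\natural$ is a continuous map from $\PF X$ to $\QL \Vb X$.  Units,
  extensions, $i^\natural$, $j$ and $s^\natural$ are all computed
  componentwise.  Hence the first components of (C1)--(C3) hold by
  Lemma~\ref{lem:DC}, and the second components by Lemma~\ref{lem:AC}.
  By (C1), $\PF$ restricts to $\Top^\natural$.
  Proposition~\ref{prop:crit} applies, and the law it produces is
  $\lambda^\natural$, by the change of variable formula in each
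  component.
\end{proof}

In \cite{GL24}, the objects $X$ of $\Top^\natural$ are required to have
a locally convex $\Lf X$ with an almost open addition, and to be
compact if $\bullet$ is ``$1$''.  Such spaces are friendly, so
Theorem~\ref{thm:E} contains that result.

\section{Lenses and Radon measures}
\label{sec:radon}

The remaining statements of \cite{GL24} are instances of
Theorem~\ref{thm:E}, read through known homeomorphisms.

A \emph{lens} is a non-empty intersection of a compact saturated set
and a closed set.  With the Vietoris topology on lenses,
$L \mapsto (\upc L, cl(L))$ is a homeomorphism onto $\QL X$ if $X$ is
weakly Hausdorff \cite[Theorem~6.3]{GLwH} or quasi-Polish
\cite[Theorem~9.6]{GLproj}.  If $\Top^\natural$ consists of such
spaces, the monad of lenses is isomorphic to $\QL$ there, and
Theorem~\ref{thm:E} holds for it too.

Stably compact spaces are locally compact, hence friendly, and they are
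weakly Hausdorff \cite[Lemma~8.1]{KL}.  They are closed under retracts
\cite[Proposition~2.17]{Jung}, under $\Vb$ \cite{AMJK,Plotkin} and
under $\QL$ \cite[Section~5]{GL10}.  On such a space $X$, every
(sub)probability valuation extends to a unique Radon measure on the
patch space of $X$ \cite{AMJK}.  Hence, for $\bullet$ equal to
``$\leq 1$'' or ``$1$'', the monad $\mathbf R_\bullet$ of Radon
(sub)probability measures, with the weak topology of
Section~\ref{sec:prelim}, is isomorphic to $\Vb$.

\begin{corollary}
  \label{cor:sc}
  On stably compact spaces, there is a weak distributive law of the
  monad of (quasi-)lenses over $\Vb$, and over $\mathbf R_\bullet$ if
  $\bullet$ is ``$\leq 1$'' or ``$1$''.  Its weak composite monad is
  $\PF$.
\end{corollary}

On a Hausdorff space, the quasi-lenses are the pairs $(K, K)$ with $K$
compact and non-empty: (L1) gives $Q \subseteq C$, and (L2) gives
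$C \subseteq Q$ because a point outside $Q$ can be separated from $Q$
by open sets.  Thus $\QL$ becomes the Vietoris monad.  On compact
Hausdorff spaces and on Polish spaces, $\Val_1 X$ is the space of Radon
probability measures with the topology of weak convergence.  Both
classes consist of LCS-complete spaces, and both are closed under the
Vietoris functor, $\Val_1$ and retracts (for Polish spaces, see
\cite[Theorems~4.25 and~17.23]{Kechris}).

\begin{corollary}
  On compact Hausdorff spaces, and also on Polish spaces, there is a
  weak distributive law of the Vietoris monad of non-empty compact
  subsets over $\mathbf R_1$.  Its weak composite is the monad of
  normalized forks.
\end{corollary}

The compact Hausdorff case is also stated for $\mathbf R_{\leq 1}$ in
\cite{GL24}.  In the weak topology, $\mathbf R_{\leq 1} X$ is not $T_1$
unless $X$ is empty, so we read that statement as
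Corollary~\ref{cor:sc} evaluated at compact Hausdorff spaces.

\appendix
\section{Probability valuations on non-compact spaces}
\label{sec:app}

We prove cases (ii) and (iii) of Lemma~\ref{lem:A}.  These cases were
isolated in \cite{GLerr}, from whose results they also follow; we give
a direct argument in order not to depend on those results.

The cone $\Lf Y$ is \emph{topological} if its operations are jointly
continuous, and \emph{locally convex-compact} if every point has a base
of compact convex neighborhoods.  In a topological cone, the convex
hull of finitely many non-empty compact convex sets
$K_1, \ldots, K_n$ is compact, as a continuous image of
$\Delta_n \times K_1 \times \cdots \times K_n$.

\begin{lemma}
  \label{lem:N}
  Let $\Lf Y$ be a locally convex, locally convex-compact topological
  cone, and $F$ be a sublinear prevision on $Y$.  Let
  $u_0, u_1, \ldots \in \Lf Y$ satisfy $F(h + cu_n) = F(h) + c$ for all
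  $h$, $n$ and $0 \leq c < \infty$.  If $H$ is finite and $F > 1$ on
  $\conv H$, then there is a $\nu \in \Val Y$ such that $\nu \leq F$,
  $\nu > 1$ on $H$, and $\nu(u_n) \geq 1$ for every $n$.
\end{lemma}
\begin{proof}
  Enumerate the functions $(1+1/k)u_n$, $k \geq 1$, $n \geq 0$, as
  $v_0, v_1, \ldots$  Starting from $K_0 \eqdef \conv H$, we build
  compact convex sets $K_m$ on which $F > 1$, with $K_m \cup \{v_m\}$
  included in the interior of $K_{m+1}$.

  Given $K_m$, the set $L \eqdef \conv(K_m \cup \{v_m\})$ is compact,
  and $F > 1$ on $L$ by the assumption on the $u_n$.  By
  Theorem~\ref{thm:sep}(b), there is a valuation $\rho \leq F$ such
  that $\rho > 1$ on $L$.  We cover $L$ by the interiors of finitely
  many compact convex subsets of the open convex set $\{\rho > 1\}$,
  and we let $K_{m+1}$ be their convex hull.  Then $F \geq \rho > 1$ on
  $K_{m+1}$.

  The set $B \eqdef \bigcup_m K_m$ is open, convex, and disjoint from
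  $\{F \leq 1\}$.  Theorem~\ref{thm:sep}(a) gives a valuation
  $\nu \leq F$ such that $\nu > 1$ on $B$, hence on $H$ and at every
  $v_m$.
\end{proof}

\emph{Case (ii).}  Apply Lemma~\ref{lem:N} with $Y \eqdef X$ and
$u_n \eqdef \one$.  Then $1 \leq \nu(\one) \leq F(\one) = 1$.

\emph{Case (iii).}  Let $X = \bigcap_n W_n$, where each $W_n$ is open
in a locally compact sober space $Y$.  Then $\Lf Y$ is a continuous
lattice with Scott-continuous cone operations.  Such a cone is
topological, locally convex and locally convex-compact \cite{Keimel}.
Every $h \in \Lf X$ extends to some $\tilde h \in \Lf Y$, since
$\creal$ is a continuous lattice, hence an injective space.  We apply
Lemma~\ref{lem:N} to $F'(k) \eqdef F(k|_X)$, to
$u_n \eqdef \chi_{W_n}$ and to $\{\tilde h \mid h \in H\}$.  This gives
a $\nu' \in \Val Y$ such that $\nu' \leq F'$, $\nu'(\tilde h) > 1$ for
$h \in H$, and $\nu'(W_n) = \nu'(Y) = 1$ for every $n$.

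Every continuous valuation on a locally compact sober space extends to
a Borel measure \cite[Theorem~1.1]{LCS}.  Let $m$ extend $\nu'$.  Then
$m(X) = 1$, so $m(V \cap X) = \nu'(V)$ for every open subset $V$ of
$Y$.  Let $\nu$ be the restriction of $m$ to the open subsets of $X$.
It is Scott-continuous, because every directed family of open subsets
$U$ of $X$ is the trace of a directed family of open subsets of $Y$:
take the largest open set with trace $U$, for each $U$.  Hence
$\nu \in \Val_1 X$.  By the Choquet formula,
$\nu(h) = \nu'(\tilde h) \leq F'(\tilde h) = F(h)$ for every
$h \in \Lf X$.  Therefore $\nu \in s^\flat(F)$, and $\nu > 1$ on $H$.
\qed

\end{document}
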